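# A short proof of Karagulyan's characterization of R-sets and WR-sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagulyan characterized the sets of directions in which strong differentiation of the integral of a function in $L^1(\mathbb R^2)$ can fail: the R-sets are the $G_\delta$ sets, and the WR-sets are the $G_{\delta\sigma}$ sets. We give a short self-contained proof. Our building blocks are vertical derivatives of nonnegative functions, so they have nonnegative integrals over all upward quadrants. As a result they can be added without any separation of scales.

## 1. Introduction

For $s\in[0,\pi/2)$, let $\mathcal R_s$ be the family of open rectangles in the plane that have a side at angle $s$ to the $x$-axis. For $f\in L^1(\mathbb R^2)$, put
$$
\langle f\rangle_R=\frac1{|R|}\int_R f,\qquad
\overline D_sf(z)=\limsup_{z\in R\in\mathcal R_s,\ \operatorname{diam}R\to0}\langle f\rangle_R .
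$$
We say that $\mathcal R_s$ *differentiates* $\int f$ if these averages converge to $f(z)$ for almost every $z$.

A set $S\subset[0,\pi/2)$ is an *R-set* if there is $f\in L^1(\mathbb R^2)$ such that

- for every $s\notin S$, the family $\mathcal R_s$ differentiates $\int f$;
- for every $s\in S$, we have $\overline D_sf=+\infty$ almost everywhere.

*WR-sets* are defined in the same way, with "on a set of positive measure" in place of "almost everywhere" in the second condition.

**Theorem** (Karagulyan [3]). *A set $S\subset[0,\pi/2)$ is an R-set if and only if it is $G_\delta$. It is a WR-set if and only if it is $G_{\delta\sigma}$.*

### Previous work

Every $\mathcal R_s$ differentiates the integrals of functions in $L\log L$ [2], but not of all functions in $L^1$ [7]. Answering a question of Zygmund, Marstrand [5] showed that $[0,\pi/2)$ is an R-set. Stokolos, Lepsveridze [4] and Oniani obtained results for other sets. Oniani posed the characterization problem, and proved that R-sets are $G_\delta$ and that countable $G_\delta$ sets are R-sets; see [3] for this history. Later work treats general translation invariant bases [1, 6].

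The hard part of the theorem is that every $G_\delta$ set is an R-set. The only earlier proof that I know is the one in [3]. In the numbering of its arXiv version, it uses an independence lemma proved with the Besicovitch covering theorem (Lemma 1), a count of signed points in rectangles (Lemma 2), a block built on those points (Lemma 3), and an array of blocks satisfying four maximal function estimates (Lemma 4). The arrays are then placed at rapidly decreasing scales so that they do not cancel each other.

### What is new

The theorem is Karagulyan's. The contribution here is a simpler proof, based on taking the block to be
$$
\phi=-\partial_yF,\qquad F(x,y)=a(x)\,h(y/x)\ge0 .
$$
This choice has two consequences.

1. **Integrals of $\phi$ over rectangles are line integrals of $F$.** One substitution replaces the geometry and counting in Lemmas 2 and 3 of [3].
2. **The block has nonnegative integral over every upward quadrant, for all $s$ at once.** On the rectangles that produce divergence at a typical point, all but a fixed finite number of blocks therefore contribute with the same sign. Lemma 4 of [3] and the separation of scales become unnecessary.

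The positions and weights of the blocks can now be chosen before the blocks themselves, by an elementary subdivision of a square. We use no maximal function estimate, covering theorem or differentiation theorem, not even the one for bounded functions.

Several ideas are inherited. Spreading a sign-changing block over many scales in a wedge, and encoding a $G_\delta$ set by intervals, come from [3]. Lemma 2 below is a finite form of Marstrand's argument [5], which uses the hyperbolic regions of Bohr and Saks. The easy implications in Section 4 follow known arguments [1, 3] and are included for completeness.

### Notation

Given $s\in[0,\pi/2)$, we use the rotated coordinates
$$
u=x\cos s+y\sin s,\qquad v=-x\sin s+y\cos s .
$$
A rectangle in $\mathcal R_s$ has the form $\{u_0<u<u_1,\ v_0<v<v_1\}$. Its *bottom vertex* is $(u_0,v_0)$ and its *top vertex* is $(u_1,v_1)$. The *upward quadrant* at a point $\zeta$ is
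$$
C_s(\zeta)=\{u>u(\zeta),\ v>v(\zeta)\}.
$$
The *slope* of the line $y=tx+b$ is $t$, and vertical lines have slope $\infty$. We write $B(p,r)$ for the open disc with centre $p$ and radius $r$.

## 2. Two lemmas

**Lemma 1** (the block). *Let $I$ be a compact subinterval of a bounded open interval $J\subset\mathbb R$. Let $p\in\mathbb R^2$ and $r>0$. There is a smooth function $\phi$ supported in $B(p,r)$, with $\|\phi\|_1=2$, such that for every $s\in[0,\pi/2)$:*

*(a) $\int_{C_s(\zeta)}\phi\ge0$ for every $\zeta\in\mathbb R^2$;*

*(b) $\int_{C_s(p)}\phi=1$ if $\tan s\in I$;*

*(c) $\left|\int_R\phi\right|\le r^3$ if $R\in\mathcal R_s$ and no side of $R$ has slope in $J$.*

*Proof.* We may assume $p=0$. Choose $h\in C_c^\infty(J)$ that rises monotonically from $0$ to $1$, equals $1$ on $I$, and falls monotonically back to $0$. For a small $\delta>0$, choose $a\in C_c^\infty(0,\delta)$ with
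$$
0\le a(x)\le\frac\delta x\quad(x>0),\qquad \int a=1 .
$$
This is possible because $\int_0^\delta dx/x=\infty$. Let $F(x,y)=a(x)h(y/x)$ for $x>0$, let $F=0$ elsewhere, and put $\phi=-\partial_yF$. Then $\|\phi\|_1=\int a\cdot\int|h'|=2$, and $\phi$ is supported in $B(0,r)$ if $\delta$ is small. In each of (a)–(c) we integrate in $y$ first.

(a) Both $u$ and $v$ are nondecreasing in $y$. So a vertical line meets $C_s(\zeta)$ in an upward half-line or not at all. The integral of $\phi$ over such a half-line is the value of $F$ at its endpoint, which is nonnegative.

(b) The part of $C_s(0)$ where $x>0$ is $\{x>0,\ y>x\tan s\}$. Hence the integral equals $\int a(x)h(\tan s)\,dx=1$.

(c) The integral $\int_R\phi$ is the integral of $F\,dx$ along the lower boundary of $R$ minus that along the upper boundary. Vertical sides contribute nothing. A side on the line $y=tx+b$, where $t\notin J$, contributes in absolute value at most
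$$
\int_0^\infty a(x)\,h\Big(t+\frac bx\Big)\,dx
\le\delta\int_0^\infty h\Big(t+\frac bx\Big)\frac{dx}x
\le\delta\int_J\frac{h(\tau)}{|\tau-t|}\,d\tau
\le\frac{\delta\,|J|}{\operatorname{dist}(\operatorname{supp}h,\ \mathbb R\setminus J)} .
$$
Here we substituted $\tau=t+b/x$ if $b\ne0$. If $b=0$, the first two integrals vanish because $h(t)=0$. The last bound does not depend on $t$ or $b$, and is at most $r^3/4$ for small $\delta$. ∎

**Lemma 2** (positions and weights). *Let $Q$ be a square and let $\varepsilon>0$. There is a finite list of points $p_j$ with weights $w_j>0$, where $\sum w_j\le\varepsilon$, that has the following property. For each $s$, every $z\in Q$ outside a set of measure at most $\varepsilon$ is the top vertex of some $R\in\mathcal R_s$ whose bottom vertex is one of the $p_j$ and which satisfies*
$$
\operatorname{diam}R\le\varepsilon,\qquad |R|\le\varepsilon w_j .
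$$

*Proof.* Let $m$ be a large integer and let $N=\lfloor\varepsilon^2m/|Q|\rfloor$. Divide $Q$ into $m^2$ equal squares, its *children*, which form generation 1. Divide each of these in the same way to get generation 2, and so on. List the centre of every square $q$ of generations $1,\dots,N$, with weight $|q|/(\varepsilon m)$. The total weight is $N|Q|/(\varepsilon m)\le\varepsilon$.

Fix $s$ and one of these squares $q$. Call a child of $q$ *good* if each of its points is the top vertex of some $R\in\mathcal R_s$ that has its bottom vertex at the centre of $q$ and satisfies $|R|\le|q|/m$. For large $m$, such rectangles meet both requirements of the lemma, since $\operatorname{diam}R\le\operatorname{diam}q\le(\operatorname{diam}Q)/m$.

To count the good children, translate and rescale so that $q$ has centre $0$ and side $m$. The area condition becomes $|R|\le m$. Consider
$$
A=\{u\ge2,\ v\ge2,\ uv\le m/4\}.
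$$
On $A$ we have $u,v\le m/8$, so $A\subset q$. For large $m$,
$$
|A|=\int_2^{m/8}\Big(\frac m{4u}-2\Big)\,du\ge\frac{m\log m}5 .
$$
A child has diameter $\sqrt2<2$. If it contains a point $(u_0,v_0)$ of $A$, it lies in $\{0<u<2u_0,\ 0<v<2v_0\}$, where $uv<m$, so it is good. Thus the good children cover $A$, and they fill at least the fraction $(\log m)/(5m)$ of $q$.

Now remove from $Q$ the good children of the squares of generation 1, then the good children of the remaining squares of generation 2, and so on. After $N$ steps, what remains has measure at most
$$
|Q|\Big(1-\frac{\log m}{5m}\Big)^N\le|Q|\,m^{-N/(5m)} .
$$
This bound does not depend on $s$. It tends to $0$ as $m\to\infty$, because $N/m\to\varepsilon^2/|Q|>0$. ∎

## 3. Every $G_\delta$ set is an R-set

Let $S\subset[0,\pi/2)$ be a $G_\delta$ set. If $S$ is empty, take $f=0$. Otherwise $T=\{\tan s:s\in S\}\subset[0,\infty)$ is a nonempty $G_\delta$ subset of $\mathbb R$. Write $T=\bigcap_nG_n$, where $G_1\supset G_2\supset\cdots$ are open in $\mathbb R$.

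**The intervals.** In each component of each $G_n$, choose a strictly increasing sequence $(c_i)_{i\in\mathbb Z}$ that tends to the two ends of the component. Form the pairs
$$
I=[c_i,c_{i+1}]\ \subset\ J=(c_{i-1},c_{i+2}).
$$
Among the intervals coming from $G_n$, a point of $G_n$ lies in at least one $I$ and at most three $J$'s, and a point outside $G_n$ lies in none. Enumerate the pairs from all the $G_n$, keeping repetitions, as $(I_k,J_k)_{k\ge1}$. Then
$$
\begin{aligned}
t\in T&\ \Longrightarrow\ t\in I_k\text{ for infinitely many }k,\\
t\notin T&\ \Longrightarrow\ t\in J_k\text{ for only finitely many }k.
\end{aligned}\tag{1}
$$

**The function.** For each $k\ge1$, take the list given by Lemma 2 for $Q=[-k,k]^2$ and $\varepsilon=2^{-k}$. Join these finite lists into one sequence $(p_j,w_j)_{j\ge1}$, and let $k(j)$ be the number of the list from which the $j$-th term comes. Then $\sum w_j\le1$ and $k(j)\to\infty$.

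Let $\phi_j$ be the block given by Lemma 1 for the intervals $I_{k(j)}\subset J_{k(j)}$ and the disc $B_j=B(p_j,2^{-j})$. Define
$$
f=\sum_{j\ge1}w_j\phi_j .
$$
The series converges absolutely in $L^1$ and almost everywhere, and $\|f\|_1\le2$.

Fix $s\in[0,\pi/2)$. Apply the Borel–Cantelli lemma on the line to each of the coordinates $u$ and $v$. It shows that for almost every $z$ there is $j_0$ such that
$$
|u(z)-u(p_j)|>2\cdot2^{-j}\quad\text{and}\quad|v(z)-v(p_j)|>2\cdot2^{-j}\qquad\text{for all }j>j_0.\tag{2}
$$
We consider only such points $z$.

**Convergence for $s\notin S$.** The sides of the rectangles in $\mathcal R_s$ have two slopes. One is $\tan s$, and the other is negative or infinite, so neither belongs to $T$. By (1), we can increase $j_0$ so that neither belongs to $J_{k(j)}$ for $j>j_0$.

Let $z\in R\in\mathcal R_s$ and $j>j_0$. If $R$ misses $B_j$, then $\langle\phi_j\rangle_R=0$. If $R$ meets $B_j$, then by (2) both side lengths of $R$ exceed $2^{-j}$, and Lemma 1(c) gives
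$$
|\langle\phi_j\rangle_R|\le\frac{2^{-3j}}{2^{-2j}}=2^{-j}.
$$
So the series $\langle f\rangle_R=\sum_jw_j\langle\phi_j\rangle_R$ converges uniformly over all $R\in\mathcal R_s$ containing $z$. Each $\phi_j$ is continuous, so letting $\operatorname{diam}R\to0$ term by term gives
$$
\langle f\rangle_R\to\sum_jw_j\phi_j(z)=f(z).
$$

**Divergence for $s\in S$.** Let $W=\{u<u(z),\ v<v(z)\}$. A rectangle $R\in\mathcal R_s$ with top vertex $z$ and bottom vertex $\zeta$ equals $C_s(\zeta)\cap W$. By (2), each disc $B_j$ with $j>j_0$ either lies in $W$ or is disjoint from it. Hence, for $j>j_0$,
$$
\int_R\phi_j=\begin{cases}\displaystyle\int_{C_s(\zeta)}\phi_j&\text{if }p_j\in W,\\[2mm] 0&\text{otherwise.}\end{cases}\tag{3}
$$
All these integrals are nonnegative, by Lemma 1(a).

The exceptional set of the $k$-th list has measure at most $2^{-k}$. By Borel–Cantelli again, almost every $z$ is, for all large $k$, the top vertex of some $R_k\in\mathcal R_s$ with bottom vertex $p_{j_k}$, where
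$$
k(j_k)=k,\qquad\operatorname{diam}R_k\le2^{-k},\qquad|R_k|\le2^{-k}w_{j_k}.
$$
Note that $p_{j_k}\in W$, and that $j_k>j_0$ for large $k$.

By (1), there are arbitrarily large $k$ with $\tan s\in I_k$. For these $k$, formula (3) and Lemma 1(b) give $\int_{R_k}\phi_{j_k}=1$. Dropping the other terms with $j>j_0$, which are nonnegative, we obtain
$$
\langle f\rangle_{R_k}\ \ge\ \frac{w_{j_k}}{|R_k|}-\sum_{j\le j_0}w_j\|\phi_j\|_\infty\ \ge\ 2^k-\sum_{j\le j_0}w_j\|\phi_j\|_\infty .
$$
The last sum does not depend on $k$. Finally, dilate $R_k$ slightly about its centre, so that it contains $z$, its diameter at most doubles, and the average of $f$ changes by less than $1$. This shows that $\overline D_sf(z)=+\infty$. ∎

## 4. The remaining implications

**Every $G_{\delta\sigma}$ set is a WR-set.** Let $S=\bigcup_{n\ge1}S_n$, where each $S_n$ is $G_\delta$. Let $f_n$ be the function constructed in Section 3 for $S_n$, so that $\|f_n\|_1\le2$. Define $f=2^{-n}f_n$ on the strip $\{n<x<n+1\}$ for each $n\ge1$, and $f=0$ elsewhere. Then $f\in L^1$.

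Near almost every point, $f$ coincides with $0$ or with one of the functions $2^{-n}f_n$. Hence $\mathcal R_s$ differentiates $\int f$ for $s\notin S$. If $s\in S_n$, then $\overline D_sf=+\infty$ almost everywhere on the $n$-th strip.

**Necessity.** Let $f\in L^1(\mathbb R^2)$, and let $\mu$ be a Gaussian probability measure on the plane. It has the same null sets as Lebesgue measure. Let $E_n(s)$ be the union of all $R\in\mathcal R_s$ with $\operatorname{diam}R<1/n$ and $\langle f\rangle_R>n$. These open sets decrease to $\{\overline D_sf=+\infty\}$. Therefore $g_n(s)=\mu(E_n(s))$ decreases to
$$
g(s)=\mu\{\overline D_sf=+\infty\}.
$$

If $z\in E_n(s)$, then $z\in E_n(s')$ for all $s'$ near $s$, because the average of $f$ varies continuously as a rectangle is rotated about $z$. By Fatou's lemma, $g_n$ is lower semicontinuous. So for every $c$, the set
$$
\{g\ge c\}=\bigcap_n\{g_n>c-1/n\}
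$$
is $G_\delta$. If $f$ shows that $S$ is an R-set, then $S=\{g\ge1\}$, which is $G_\delta$. If $f$ shows that $S$ is a WR-set, then $S=\bigcup_{l\ge1}\{g\ge1/l\}$, which is $G_{\delta\sigma}$. This completes the proof of the theorem. ∎
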